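\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dF}{d_{\mathcal F}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\BC}{\mathsf{B}}

\title{Approximating the Fr\'echet Distance for Packed Curves\\
in Low Dimensions: Below the Square Root Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Fr\'echet distance between two $c$-packed polygonal
curves with $n$ vertices can be $(1+\eps)$-approximated in
$\Ot(cn/\eps^{1/4})$ time in the plane, and in $\Ot(cn/\eps^{5/12})$
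time in $\R^3$. Here $\Ot$ hides only powers of $\log(1/\eps)$. The
best previous bound was $\Ot(cn/\sqrt{\eps})$, which is conditionally
optimal in five or more dimensions. The algorithm works only near the
boundary of the free space, and its analysis reduces to counting
near-unit distances between points on the two curves.
\end{abstract}

\section{Introduction}

The curves that one compares in practice, such as vehicle tracks, pen
strokes and protein backbones, usually lie in two or three dimensions.
A standard measure of their similarity is the Fr\'echet distance. Two
points traverse the two curves without backtracking, and the Fr\'echet
distance is the smallest bound on their separation that they can
maintain throughout. We ask how the cost of approximating it grows with
the required precision.

\paragraph{Previous results.}
Alt and Godau \cite{AG95} compute the distance between polygonal curves
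with $n$ vertices in $O(n^2\log n)$ time. Constant factor
approximations can now be computed much faster \cite{HO26,HWZ26}, but
a strongly subquadratic $1.001$-approximation for arbitrary curves
would refute the Orthogonal Vectors hypothesis \cite{Bri14}.

Driemel, Har-Peled and Wenk \cite{DHW12} introduced $c$-packed curves
and gave a $(1+\eps)$-approximation for them that takes
$O(cn/\eps+cn\log n)$ time. Bringmann and K\"unnemann \cite{BK17}
lowered the first term to $O(cn\,\eps^{-1/2}\log^2(1/\eps))$, and
Blank, Driemel, Har-Peled and Richter \cite{BDHR26} recently removed
the second. If only one of the curves is $c$-packed, then
$O((cn/\eps)\log(n/\eps))$ time suffices \cite{CHHO25}.

Bringmann \cite{Bri14} proved two lower bounds for $c$-packed curves,
both valid under the Orthogonal Vectors hypothesis for every constant
$\gamma>0$. Already in the plane there is no $1.001$-approximation in
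$O((cn)^{1-\gamma})$ time. For $d\ge5$ there is no
$(1+\eps)$-approximation in $O(\min(cn/\sqrt\eps,n^2)^{1-\gamma})$
time. To our knowledge, no exponent of $1/\eps$ smaller than $1/2$ was
known in any dimension $d\ge2$.

\paragraph{The input model.}
Following \cite{DHW12}, a curve is \emph{$c$-packed} if, for every
$\rho>0$, no ball of radius $\rho$ contains more than $c\rho$ of its
length. Length is counted with multiplicity, and $c\ge1$. We make no
assumption on the edge lengths or the spread, and our decision
procedure does not need to know $c$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Dimension & Running time & See\\
\hline\hline
any fixed $d$ & $O(cn/\eps+cn\log n)$ & \cite{DHW12}\\
any fixed $d$ & $O(cn\,\eps^{-1/2}\log^2(1/\eps)+cn\log n)$ & \cite{BK17}\\
any fixed $d$ & $O(cn\,\eps^{-1/2}\log^2(1/\eps))$ & \cite{BDHR26}\\
\hline
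$d=2$ & $O(cn\,\eps^{-1/4}\log^{O(1)}(1/\eps))$ & Theorem~\ref{thm:plane}\\
$d=3$ & $O(cn\,\eps^{-5/12}\log^{O(1)}(1/\eps))$ & Theorem~\ref{thm:space}\\
\hline
\end{tabular}
\caption{Time needed for a $(1+\eps)$-approximation of the continuous
Fr\'echet distance of two $c$-packed curves with $n$ vertices in $\R^d$.}
\label{tab:results}
\end{table}

\paragraph{Our results.}
We lower the exponent to $1/4$ in the plane and to $5/12$ in three
dimensions, while keeping the running time linear in both $c$ and $n$;
see Table~\ref{tab:results}. We obtain no improvement for $d\ge4$.

Our starting point is an idea of Bringmann and K\"unnemann
\cite{BK17}. Suppose that we test whether the distance is at most $1$.
Between two subcurves of length $\sqrt\eps$, the squared distance is,
up to an error of $O(\eps)$, a function of the first point plus a
function of the second. Such a pair can be handled in time near linear
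in its number of vertices. Each subcurve is near $O(c/\sqrt\eps)$
others, and this gives their bound.

However, a pair of subcurves requires work only if its distance is
\emph{almost exactly} $1$, and in low dimensions few pairs have this
property. The difficulty is that this is true only on average. A
subcurve with many vertices may sit at the center of a unit circle
traced by the other curve, and we cannot afford to read it once for
every pair it belongs to. In the plane we therefore handle a pair
without reading its vertices. The cost is the number of free intervals
on the boundary of its rectangle in the free space diagram, and these
intervals are again counted by near-unit distances, now at the scale of
single edges. In three dimensions we instead pair subcurves of
different lengths, chosen so as to balance their numbers of vertices.

Several ingredients have precedents. Hierarchical decompositions of the
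diagram into rectangles appear in \cite{AFPY16,BDHR26}, and Aronov et
al.\ \cite{AHK06} charge the computation of the discrete Fr\'echet
distance to the cells where the free space switches. Reachability for
additive distance functions is propagated, in time near linear in the
number of vertices, in \cite{BK17,HKOS25}. Near-unit distances in
one-dimensional sets were studied by Oberlin and Oberlin \cite{OO12}.
Like them, we count pairs and triples in the manner of K\H{o}v\'ari,
S\'os and Tur\'an \cite{KST54}. We need bounds for two different scales
that are linear in $c$, and we prove these in full.

\paragraph{Organization.}
Section~\ref{sec:prelims} replaces the curves by implicit samples and
arranges the samples in trees. Section~\ref{sec:algorithm} describes
the algorithm and bounds its running time by a quantity that we call
the boundary complexity. Section~\ref{sec:complexity} bounds this
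quantity for $c$-packed curves. Section~\ref{sec:conclusions} discusses
what remains open.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Notations and Definitions}

The input consists of polygonal curves $\pi$ and $\sigma$ in $\R^2$ or
$\R^3$, with $n$ vertices in total, and a parameter $0<\eps\le1/2$.
Both curves are parameterized by arclength. We write $\|\cdot\|$ for
the Euclidean norm and for the length of a curve, and $\#P$ for the
cardinality of $P$. The notation $\Ot(\cdot)$ hides a factor
$\log^{O(1)}(1/\eps)$, and nothing that depends on $n$ or $c$. We use
the real RAM with square roots and the floor function. Points of the
parameter plane are compared coordinatewise.

\subsection{Fr\'echet Distance and the Free Space Diagram}

The \emph{free space} $D_{\le\delta}(\pi,\sigma)$ consists of the pairs
$(s,t)$ with $\|\pi(s)-\sigma(t)\|\le\delta$. The \emph{Fr\'echet
distance} $\dF(\pi,\sigma)$ is the least $\delta$ for which the free
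space contains a path from $(0,0)$ to $(\|\pi\|,\|\sigma\|)$ that is
\emph{monotone}, that is, nondecreasing in both coordinates. It
satisfies the triangle inequality, and the free space of two segments
is convex \cite{AG95}.

\subsection{Curve Sampling}

Most of the paper concerns the approximate decision problem: given
$\delta>0$, correctly assert either that $\dF(\pi,\sigma)>\delta$ or
that $\dF(\pi,\sigma)\le(1+\eps)\delta$. Let $\mu$ be the largest power
of $1/4$ that is at most $\eps/16$, and put
\[
  r=\sqrt\mu,\qquad L=\log_2(1/\mu).
\]
Scale the input so that $\delta=1-2\mu$. This does not affect
packedness.

The \emph{samples} of $\pi$ are the points $p_i=\pi(i\mu)$, for
$0\le i\le N_\pi=\lfloor\|\pi\|/\mu\rfloor$. Let $\pi'$ be the
piecewise linear curve with $\pi'(i)=p_i$. Define $q_j$, $N_\sigma$ and
$\sigma'$ in the same way. The samples are never listed explicitly. If
$N_\pi$ or $N_\sigma$ is zero, then $\dF(\pi',\sigma')$ is the largest
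distance from a point to a curve with $O(n)$ bends, and comparing it
with $1$ solves the problem. So assume that both are positive.

A lattice point $(i,j)$ is \emph{close} if $\|p_i-q_j\|\le1$. A
\emph{lattice path} moves by unit steps to the right or upwards. A
\emph{relaxed path} is a monotone path in
$D_{\le1+5\mu}(\pi',\sigma')$. By convexity, a lattice path is a
relaxed path if all its points satisfy $\|p_i-q_j\|^2\le1+10\mu$.

\begin{lemma}\label{lem:sampling}
If $\dF(\pi,\sigma)\le\delta$, then a lattice path of close points
joins $(0,0)$ to $(N_\pi,N_\sigma)$. If a relaxed path joins these two
points, then $\dF(\pi,\sigma)\le(1+\eps)\delta$.
\end{lemma}

\begin{proof}
Map each point $(s,t)$ of a monotone path in
$D_{\le\delta}(\pi,\sigma)$ to
$(\lfloor s/\mu\rfloor,\lfloor t/\mu\rfloor)$. The images are close,
since $\delta+2\mu=1$. If the image jumps from $(i,j)$ to $(i+1,j+1)$,
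then $\|p_{i+1}-q_{j+1}\|\le\delta$, and we insert the close point
$(i+1,j)$.

For the second claim, note that $\dF(\pi,\pi')\le\mu$. Indeed, each
point of $\pi$ between $p_i$ and $p_{i+1}$ is within distance $\mu$ of
the whole segment $p_ip_{i+1}$, and the tail of $\pi$ is within
distance $\mu$ of the last sample. The same holds for $\sigma$. Hence
$\dF(\pi,\sigma)\le1+7\mu\le(1+\eps)(1-2\mu)$.
\end{proof}

\subsection{A Hierarchy of Subcurves}

An index interval $[i,i']$ is \emph{straight} if $i'=i+1$, or if $\pi$
has no vertex with parameter in $(i\mu,i'\mu)$. The samples of a
straight interval are equally spaced along a segment. We build a forest
of index intervals, called \emph{nodes}. Each node $I$ has a
\emph{size} $|I|$, and its first sample is denoted by $p_I$.

The roots are chosen from left to right, starting at $i=0$. If the
longest straight interval that starts at $i$ has length greater than
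$1$ on $\pi$, it becomes a \emph{long} root, and its size is this
length. Otherwise $[i,i+1/\mu]$ becomes a root of size $1$. The next
root starts where this one ends. A straight node is a \emph{leaf}.
Every other node is halved into two children of half its size, which
share an endpoint. All intervals are clipped to $[0,N_\pi]$ without
changing their sizes, and a child that starts at or after $N_\pi$ is
omitted. So the subcurve of a node $I$ has length $|I|$, or less if $I$
was clipped. All nodes other than the long roots are \emph{short}, and
their sizes are among $1,1/2,\dots,\mu$. The \emph{weight} $w(I)$ is
the number of leaves in the subtree of $I$. It equals $1$ exactly when
$I$ is a leaf. We build the same forest for $\sigma$, and write $q_J$
for the first sample of its node $J$.

Every root lies within arclength $\mu$ of a vertex, so there are $O(n)$
roots. Every node that is not a leaf has a vertex in its interior, so
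there are $O(n)$ nodes of each size. Thus there are $O(nL)$ nodes,
their total weight is $O(nL^2)$, and one scan of the vertices for each
size constructs them.

\section{The Approximation Algorithm}
\label{sec:algorithm}

\subsection{Propagating Reachability through a Rectangle}
\label{sec:propagate}

Let $B$ be a rectangle of lattice points. Its left and bottom sides are
its \emph{entry sides}, and the other two are its \emph{exit sides}.
Fix a set $F\subseteq B$ of \emph{free} points, and call the other
points \emph{blocked}. A row or column of a subrectangle is free
(respectively, blocked) if all its points in that subrectangle are. A
\emph{run} is a maximal interval of free points on a side of $B$. Let
$X$ be the number of runs plus one.

In the \emph{propagation problem} we are given a set $S$ of points on
the entry sides, as sorted lists of $E$ intervals in total. We must
find the points on the exit sides that can be reached from $S$ by a
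lattice path in $F$. It suffices to keep the first point of $S$ in each
entry run, and we call these points the \emph{sources}. The reachable
points of an exit run form a suffix of it, so the output consists of at
most $X$ intervals. We solve the problem in $\Ot(X+E)$ time for two
kinds of sets $F$.

\subsubsection{Threshold Sets}

We call $F$ a \emph{threshold set} if $F=\{(i,j)\in B: f_i\le g_j\}$
for some reals $f_i$ and $g_j$. This property is preserved by
transposing $B$ and by rotating it through a half turn. A subrectangle
has a blocked row if and only if $\min g<\min f$ on it, and it has a
blocked column if and only if $\max f>\max g$ on it.

A \emph{trap} is a subrectangle of $B$ that has both a blocked row and
a blocked column. A free entry point is \emph{trapped} if it is the
lower left corner of a trap. A free exit point is \emph{trapped} if it
is the upper right corner of a trap. The next criterion is a form of
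the greedy argument for separated one-dimensional curves
\cite{BK17,HKOS25}, and we regard it as folklore.

\begin{lemma}\label{lem:criterion}
Let $F$ be a threshold set, let $z$ be a free entry point, and let
$z'\ge z$ be a free exit point. Then $z'$ is reachable from $z$ in $F$
if and only if neither point is trapped and the rectangle $R$ that they
span has no blocked row and no blocked column.
\end{lemma}

\begin{proof}
A path from $z$ to $z'$ meets every row and every column of $R$. If $z$
is trapped, then the path also meets the line of the blocked row or the
line of the blocked column of the trap. The first such meeting lies
inside the trap, which is impossible. The same holds for $z'$. So the
conditions are necessary.

Suppose that they hold. Let $i^*$ minimize $f$ and let $j^*$ maximize
$g$ on $R$. As $R$ has no blocked row, its column $i^*$ is free. As it
has no blocked column, its row $j^*$ is free. We show that $(i^*,j^*)$
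is reachable from $z$. The same argument, rotated, leads from there to
$z'$.

Starting with $\{z\}$, we grow a rectangle $R'$ with corners $z$ and
$(x,y)\le(i^*,j^*)$. We maintain a point $(i_0,j_0)\in R'$ that is
reachable from $z$, such that $i_0$ minimizes $f$ on $R'$, $j_0$
maximizes $g$ on $R'$, and column $i_0$ and row $j_0$ are free in $R'$.
If $x=i^*$, we follow row $j_0$ and then column $i^*$, and we are done.
The case $y=j^*$ is symmetric. Otherwise, if $(x+1,j_0)$ is free, we
add column $x+1$ to $R'$, and we move $i_0$ there if
$f_{x+1}<f_{i_0}$. This keeps the invariant. Symmetrically, we can add
row $y+1$ if $(i_0,y+1)$ is free. If neither step is possible, then
\[
  f_{x+1}>g_{j_0}\ge f_{i_0}>g_{y+1}.
\]
But then the last row and the last column of the rectangle with corners
$z$ and $(x+1,y+1)$ are blocked, and $z$ is trapped.
\end{proof}

In the next two lemmas $F$ is a threshold set and the sides of $B$ have
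at most $1/\mu$ steps. We assume that in $\Ot(1)$ time we can
\emph{query} whether a given subrectangle has a blocked row, and
whether it has a blocked column.

\begin{lemma}\label{lem:trapped}
Given $k$ free points in sorted order on one side of $B$, one can find
the trapped ones in $\Ot(k+X)$ time.
\end{lemma}

\begin{proof}
By symmetry, assume that the points lie on the bottom side, and that
this is row $0$. For such a point $(s,0)$, let $\tau(s)$ be the least
$x$ for which some rectangle $[s,x]\times[0,y]$ is a trap. Here and
below, the minimum of an empty set is $\infty$. By minimality, the
blocked column of such a trap is its last column. Hence, for two of the
given points,
\begin{equation}\label{eq:jump}
  s<s'\le\tau(s)\quad\Longrightarrow\quad\tau(s')\le\tau(s).
\end{equation}
For $x\ge s$, let $y_s(x)$ be the first row that is blocked on the
columns $[s,x]$. Let $\Phi_s(x)$ be the first column, from $s$ on, that
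is blocked on the rows $[0,y_s(x)]$, and let $\Phi_s(x)=\infty$ if
$y_s(x)=\infty$. Both functions are nondecreasing, and binary search
evaluates them with $O(L)$ queries. Moreover, $\tau(s)$ is the least
$x$ with $\Phi_s(x)\le x$. In particular, $x\le\tau(s)$ implies
$\Phi_s(x)\le\tau(s)$.

We process the points from right to left, and keep a sorted stack of
disjoint intervals of the form $[s',\tau(s')]$. To process $s$, set
$x=s$ and repeat the following step while $x$ is finite. Compute
$x'=\Phi_s(x)$, and stop if $x'\le x$. Otherwise, pop all intervals
whose left end is at most $x'$, and replace $x$ by the maximum of $x'$
and their right ends. By \eqref{eq:jump} we always have $x\le\tau(s)$,
so at the end $x=\tau(s)$. We then push $[s,x]$. All other intervals on
the stack lie strictly to its right.

There are at most $k$ steps that pop an interval. Consider a step that
pops nothing and is not one of the last two steps for $s$. It moves $x$
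to $x'=\Phi_s(x)$, and $\Phi_s(x')>x'$. Hence $y_s(x')>y_s(x)$. So row
$y_s(x)$ has a free point in some column $i\in(x,x']$, although it is
blocked in column $s$. It follows that $f_i<f_s\le g_0$, and $(i,0)$ is
free. Since $(x',0)$ is blocked, a run of the bottom side ends in
$(x,x')$. The set of columns covered by the stack and by $[s,x]$ only
grows during the whole process, and this step covers the end of that
run for the first time. So there are at most $X$ such steps.
\end{proof}

\begin{lemma}\label{lem:threshold}
The propagation problem for a threshold set can be solved in $\Ot(X+E)$
time.
\end{lemma}

\begin{proof}
A query on part of a single side tells us whether this part is all
free, all blocked, or neither. So we can list the runs by repeated
binary search, and then find the sources by merging with $S$. We
discard the trapped sources using Lemma~\ref{lem:trapped}.

Let $z'$ be a free exit point that is not trapped. Consider the
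remaining sources $z\le z'$ on the bottom side. As $z$ moves to the
left, the rectangle spanned by $z$ and $z'$ can only gain blocked
columns and lose blocked rows. We find, by binary search, the leftmost
such source whose rectangle has no blocked column. By
Lemma~\ref{lem:criterion}, $z'$ is reachable from a bottom source if
and only if this source exists and its rectangle has no blocked row.
The left side is treated in the same way, with rows and columns
exchanged.

Together with Lemma~\ref{lem:trapped}, this lets us test one point from
every exit run in $\Ot(X)$ total time. We now run a binary search in
all exit runs simultaneously. After $O(L)$ rounds we know the reachable
suffix of each.
\end{proof}

\subsubsection{Ridge Sets}

We call $F$ a \emph{ridge set} if there is a row $j_0$ such that the
free points of each column, if there are any, form an interval of
$O(1/\mu)$ rows that contains $j_0$.

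\begin{lemma}\label{lem:ridge}
Let $F$ be a ridge set with $O(1/\mu)$ columns, and let $j_0$ be given.
Suppose that in $\Ot(1)$ time we can test whether an interval of a row
is all free, and whether it is all blocked. Then the propagation
problem can be solved in $\Ot(X+E)$ time.
\end{lemma}

\begin{proof}
Find the runs and the sources as before. A vertical side has at most
one run, which we find by searching the $O(1/\mu)$ rows around $j_0$.

Let $(i,j)\le(i',j')$ be free points, and let $j^*$ be the row of
$[j,j']$ nearest to $j_0$. If a column has a free point in a row of
$[j,j']$, then it is free all the way from that row to $j^*$. Hence the
two points are joined by a lattice path in $F$ if and only if row $j^*$
is free on $[i,i']$. To test an exit point $z'$, it therefore suffices
to try two of the sources $z\le z'$. One is the rightmost on the bottom
side, and the other is the single source on the left side. A binary
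search in each exit run completes the task.
\end{proof}

\subsection{The Approximate Decision Procedure}

A \emph{block} is a rectangle $I\times J$, where $I$ is a node of $\pi$
and $J$ is a node of $\sigma$. It is \emph{critical} if
\[
  \bigl|\,\|p_I-q_J\|-1\,\bigr|\le|I|+|J|.
\]
If a block is not critical, then either all its points are close or
none is. A critical block stays critical when one of its nodes is
replaced by its parent, because the first sample moves by at most the
increase in size.

The input of a block is a set $S$ of points on its entry sides. To
\emph{solve} the block is to compute, for each exit side, a set of
points on this side such that
\begin{enumerate}
\item[(i)] the set contains every point of the side that is reachable
from $S$ by a lattice path of close points, and
\item[(ii)] every point of the set is reachable from $S$ by a relaxed
path.
\end{enumerate}
All these sets are stored as sorted lists of disjoint intervals, and
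$E$ again denotes the number of input intervals. A \emph{surrogate} for
a block is a subset $F$ that contains all its close points, and only
points with $\|p_i-q_j\|^2\le1+10\mu$. Solving the propagation problem
for a surrogate solves the block.

\subsubsection{Blocks that are Solved Directly}

A block is \emph{easy} if it is not critical, or if both its nodes are
leaves.

\begin{lemma}\label{lem:easy}
An easy block can be solved in $O(1+E)$ time, with at most one output
interval for each exit side.
\end{lemma}

\begin{proof}
The close points of each side form an interval, which can be computed
in constant time. We output every close exit point $z'$ for which $S$
has a close point $z\le z'$. Condition (i) is immediate. Condition (ii)
is clear for a block that is not critical. For two leaves, it follows
from the convexity of the free space of two segments.
\end{proof}

In the plane, a \emph{piece} is a node of size $r$ or a leaf of size
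greater than $r$. The pieces of a curve partition it. For every short
node we precompute the convex hull of its samples, which is the hull of
the end samples of its leaves. This takes $\Ot(n)$ time in total. Any
index interval inside a short node is a union of $O(L)$ nodes and at
most two parts of leaves. So we can find the minimum and the maximum of
a linear function over its samples in $\Ot(1)$ time.

\begin{lemma}\label{lem:pieces}
Let $d=2$, and let $I\times J$ be a block of two pieces that is not
easy. It has a surrogate $F$ for which the propagation problem can be
solved in $\Ot(X+E)$ time. On a side that extends along a piece of size
$r$, membership in $F$ changes at most once within each leaf. Every
other side has at most one run.
\end{lemma}

\begin{proof}
First let $|I|=|J|=r$, and put $v=p_I-q_J$. Take the threshold set with
\[
  f_i=2\langle v,p_i-p_I\rangle,\qquad
  g_j=1-\|v\|^2+2\langle v,q_j-q_J\rangle .
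\]
It is a surrogate, since
\[
  \|p_i-q_j\|^2-(1+f_i-g_j)=\|(p_i-p_I)-(q_j-q_J)\|^2\in[0,4\mu].
\]
Both $f$ and $g$ are affine in the samples. So the hulls answer the
queries of Lemma~\ref{lem:threshold}, and $f$ and $g$ are monotone on
every leaf.

Otherwise we may assume, by symmetry, that $|I|=r$ and that $J$ is a
leaf of larger size. Choose coordinates in which $q_j=(t_j,0)$, with
$t_j$ nondecreasing, and $p_I=(0,\bar y)$. Write $p_i=(x_i,y_i)$, so
that $|x_i|\le r$ and $|y_i-\bar y|\le r$. Let
$F=\{(i,j):\phi(i,j)\le1\}$, where
\[
  \phi(i,j)=2\bar y\,y_i-\bar y^2+
  \begin{cases}
    0 & \text{if } |t_j|\le2r,\\
    t_j^2-2t_jx_i & \text{otherwise.}
  \end{cases}
\]
The difference $\|p_i-q_j\|^2-\phi(i,j)$ equals
$(y_i-\bar y)^2+(t_j-x_i)^2$ in the first case, and
$(y_i-\bar y)^2+x_i^2$ in the second. It lies in $[0,10\mu]$, so $F$ is
a surrogate. On each of the rays $t>2r$ and $t<-2r$, the function
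$t^2-2tx_i$ is nonnegative and increases with $|t|$. Let $j_0$ minimize
$|t_j|$, and note that $|t_{j_0}|\le\mu$ if the $t_j$ take both signs.
Thus $\phi(i,j)$ does not decrease as $j$ moves away from $j_0$. The
free points of column $i$ have $\|p_i-q_j\|\le2$, so they span
$O(1/\mu)$ rows. Hence $F$ is a ridge set. For fixed $j$ the function
$\phi$ is affine in $p_i$. This gives the tests needed by
Lemma~\ref{lem:ridge}, and also the claim about leaves.
\end{proof}

In three dimensions we use blocks of all aspect ratios, and we allow
ourselves to read their leaves.

\begin{lemma}\label{lem:thin}
A block with $|I|\,|J|\le\mu$ can be solved in $\Ot(w(I)+w(J)+E)$ time,
with $O(w(I)+w(J))$ output intervals.
\end{lemma}

\begin{proof}
Both nodes are short. Take the threshold set with
\[
  f_i=\|p_i-q_J\|^2-\|p_I-q_J\|^2,\qquad g_j=1+2\mu-\|p_I-q_j\|^2 .
\]
It is a surrogate, since
\[
  \|p_i-q_j\|^2-(1+f_i-g_j)
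  =2\mu-2\langle p_i-p_I,\,q_j-q_J\rangle\in[0,4\mu].
\]
On each leaf, $f$ is a convex and $g$ is a concave quadratic function
of the index. So $X=O(w(I)+w(J))$, and the extreme values over part of
a leaf take constant time to compute. We store the extreme values of
the leaves in two balanced trees. These answer the queries of
Lemma~\ref{lem:threshold} in $O(L)$ time.
\end{proof}

\subsubsection{The Recursion}

\begin{algorithm}\label{alg:solve}
A block $I\times J$ is solved by the first of these rules that applies.
\begin{enumerate}
\item[(A)] If it is easy, use Lemma~\ref{lem:easy}.
\item[(B)] Suppose that $d=2$. If both nodes are pieces, use
Lemma~\ref{lem:pieces}. Otherwise, split a node that is not a piece.
\item[(C)] Suppose that $d=3$. If $|I|\,|J|\le\mu$, use
Lemma~\ref{lem:thin}. Otherwise, split the node of larger weight,
breaking ties arbitrarily.
\end{enumerate}
To split $I$ into its children $I_1$ and $I_2$, cut the bottom list at
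their common endpoint. Solve $I_1\times J$, and then solve
$I_2\times J$, using the right output of the first block as its left
input. Concatenate the two top lists, merging intervals that touch. If
$I$ has only one child, replace it by that child. Splitting $J$ is
symmetric.
\end{algorithm}

A node that is split is never a leaf, and the recursion has depth at
most $2L$. In the plane, all nodes that occur have size at least $r$.

The decision procedure answers ``$\dF>\delta$'' if $(0,0)$ is not
close. Otherwise it considers the grid of \emph{root blocks}, the
blocks formed by two roots. It gives the input $\{(0,0)\}$ to the first
of them and proceeds row by row, from left to right, passing each
output list to the adjacent root block. It solves only the root blocks
that receive a nonempty input. Keeping a sorted list of these for the
next row costs constant time per solved block. Finally, it answers
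``$\dF\le(1+\eps)\delta$'' if $(N_\pi,N_\sigma)$ is output, and
``$\dF>\delta$'' otherwise.

\begin{defn}
The \emph{cost} of a block that the procedure visits is $X$ if the
block is solved by Lemma~\ref{lem:pieces}, is $w(I)+w(J)$ if it is
solved by Lemma~\ref{lem:thin}, and is $1$ otherwise. The
\emph{boundary complexity} $\BC(\eps,\pi,\sigma)$ is $n$ plus the
maximum, over all $\delta>0$, of the total cost of the visited blocks.
\end{defn}

\begin{lemma}\label{lem:decider}
The decision procedure is correct, and it runs in
$\Ot(\BC(\eps,\pi,\sigma))$ time.
\end{lemma}

\begin{proof}
A lattice path passes from one block to the next through their common
side, and relaxed paths can be concatenated. So conditions (i) and (ii)
are inherited by a block from its two halves, and by the whole diagram
from the root blocks. Correctness now follows from
Lemma~\ref{lem:sampling}.

Apart from the handling of lists, which includes the terms $E$ above,
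each block takes time near linear in its cost. Intervals are created
only as the output of a directly solved block, or by the single cut
made in a split. So $O(\BC)$ intervals are created. Each one moves up
through at most $2L$ levels of recursion, and then down through at most
$2L$ levels, before a directly solved block consumes it. Hence the
lists take $\Ot(\BC)$ time as well.
\end{proof}

\subsection{Searching for the Fr\'echet Distance}

It remains to turn decisions into an approximation. We start from a
constant factor estimate.

\begin{theorem}\label{thm:general}
Let $\pi$ and $\sigma$ be polygonal curves in $\R^2$ or $\R^3$. Given a
number $\zeta$ with $\zeta\le\dF(\pi,\sigma)\le3\zeta$, one can compute
a $(1+\eps)$-approximation of $\dF(\pi,\sigma)$ in
$\Ot(\BC(\eps/3,\pi,\sigma))$ time.
\end{theorem}

\begin{proof}
Assume that $\zeta>0$. Put $\eta=\eps/3$ and
$\delta_k=\zeta(1+\eta)^k$. We maintain indices $k<k'$ with
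$\delta_k\le\dF(\pi,\sigma)\le(1+\eta)\delta_{k'}$, starting with $k=0$
and $k'=O(1/\eps)$. A call to Lemma~\ref{lem:decider} at the middle
index, with parameter $\eta$, lets us move $k$ or $k'$ to that index.
After $O(\log(1/\eps))$ calls we have $k'=k+1$. We return
$(1+\eta)\delta_{k'}$, which is at most
$(1+\eta)^2\dF(\pi,\sigma)\le(1+\eps)\dF(\pi,\sigma)$.
\end{proof}

For two $c$-packed curves, the algorithm of Blank et al.\
\cite{BDHR26} computes a $(1+\eps_0)$-approximation in
$O(cn\,\eps_0^{-1/2}\log^2(1/\eps_0))$ time. With $\eps_0=1/2$ it
supplies $\zeta$ in $O(cn)$ time. One may use \cite{DHW12} instead, at
an additional cost of $O(cn\log n)$.

\section{The Boundary Complexity of $c$-packed Curves}
\label{sec:complexity}

From now on, both curves are $c$-packed.

\subsection{Basic Properties}

\begin{lemma}\label{lem:roots}
The procedure visits $O(cn)$ root blocks, and each short root occurs in
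$O(c)$ of them.
\end{lemma}

\begin{proof}
By (ii), the two roots of a visited root block have samples within
distance $2$ of each other. Let $I$ be a root of size $s\ge1$, and
consider its partners of size at least $s$. Except possibly for a
clipped one, each has a subcurve of length $s$ inside the ball of
radius $2s+2\le4s$ around $p_I$. So there are at most $4c+1$ of them.
Charging every block to its smaller root gives the first claim. The
second is the case $s=1$.
\end{proof}

\begin{defn}
A finite multiset of points is \emph{$a$-sparse} if every ball of
radius $\rho\ge a$ contains at most $6c\rho/a$ of its points. Two
points $p$ and $q$ are \emph{$b$-incident} if
$\bigl|\,\|p-q\|-1\,\bigr|\le6b$. Let $\inc_b(P,Q)$ be the number of
$b$-incident pairs in $P\times Q$.
\end{defn}

\begin{lemma}\label{lem:sparse}
Consider nodes of one curve that have disjoint interiors and size at
least $a$. Their first and last samples form an $a$-sparse multiset.
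\end{lemma}

\begin{proof}
Fix a ball of radius $\rho\ge a$. Every unclipped node whose first
sample lies in this ball has length at least $a$ inside the concentric
ball of radius $2\rho$. So at most $2c\rho/a+1\le3c\rho/a$ first
samples lie in the ball. The same holds for the last samples.
\end{proof}

Below, $\mu\le a,b\le1$, the multiset $P$ is $b$-sparse, and $Q$ is
$a$-sparse. Our bounds on $\inc_b(P,Q)$ are linear in $\#P+\#Q$, and we
prove them after the following reduction. Partition $P$ by a grid whose
cells have diameter $1$, and pair each cell with the points of $Q$
within distance $7$ of it. Every point of $Q$ is used $O(1)$ times. So
we may assume that
\begin{equation}\label{eq:local}
  \operatorname{diam}P\le1\qquad\text{and}\qquad\#Q=O(c/a).
\end{equation}
Write $\rho(p,p')=\max(b,\|p-p'\|)$. For fixed $p$ there are $O(c2^k)$
points $p'\in P$ with $\rho(p,p')\le2^kb$. Summing over $k$ gives
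\begin{equation}\label{eq:sums}
  \sum_{p'\in P}\frac1{\rho(p,p')}=O\Bigl(\frac{cL}{b}\Bigr),
  \qquad
  \sum_{p'\in P}\frac1{\sqrt{\rho(p,p')}}=O\Bigl(\frac cb\Bigr).
\end{equation}
Let $\deg(q)$ be the number of points of $P$ that are $b$-incident to
$q$. Finally, note that if $b\le1/36$, then every $b$-incident pair
satisfies
\begin{equation}\label{eq:square}
  \bigl|\,\|p-q\|^2-1\,\bigr|\le13b .
\end{equation}

\subsection{Curves in the Plane}

\subsubsection{Counting near-unit distances}

\begin{lemma}\label{lem:two}
Let $p,p'\in\R^2$ be at distance $\rho\in(0,1]$. The points that are
$b$-incident to both are covered by two disks of radius $O(b/\rho)$.
\end{lemma}

\begin{proof}
This is trivial if $b\ge\rho/36$. Otherwise, place $p$ and $p'$ at
$(\pm\rho/2,0)$, and let $(x,y)$ be incident to both. Subtracting the
two instances of \eqref{eq:square} gives $|x|\le13b/\rho<1$. Adding
them gives $y^2=1-\rho^2/4+O(b/\rho)$. Since $1-\rho^2/4\ge3/4$, it
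follows that $|y|=\sqrt{1-\rho^2/4}+O(b/\rho)$.
\end{proof}

In the next lemma $b$ may be much smaller than $a$, and it is important
that the bound does not deteriorate in this case.

\begin{lemma}\label{lem:inc2}
In the plane, $\inc_b(P,Q)=O\bigl(c\,(\#P+\#Q)\sqrt{L/a}\,\bigr)$.
\end{lemma}

\begin{proof}
The number of points of $Q$ incident to both $p$ and $p'$ is
$O\bigl(c+cb/(a\rho(p,p'))\bigr)$. For $\|p-p'\|\ge b$ this follows
from Lemma~\ref{lem:two} and the sparseness of $Q$, and otherwise it
follows from \eqref{eq:local}. Summing over all ordered pairs with
\eqref{eq:sums}, we get
\[
  \sum_{q\in Q}\deg(q)^2=O\Bigl(c\,(\#P)^2+\frac{c^2L}{a}\,\#P\Bigr).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:local},
\[
  \inc_b(P,Q)^2\le\#Q\sum_{q\in Q}\deg(q)^2
  =O\Bigl(\frac{c^2}{a}\,(\#P)^2+\frac{c^2L}{a}\,\#P\,\#Q\Bigr).
  \qedhere
\]
\end{proof}

\subsubsection{Bounding the boundary complexity}

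\begin{lemma}\label{lem:bc2}
For $c$-packed curves in the plane,
$\BC(\eps,\pi,\sigma)=\Ot(cn/\eps^{1/4})$.
\end{lemma}

\begin{proof}
We first count the visited blocks. No block is visited twice. By
Lemma~\ref{lem:roots} there are $O(cn)$ root blocks, and every short
node is paired with $O(c)$ long roots. Each remaining block comes from
splitting a critical block of two short nodes, whose sizes $a$ and $b$
satisfy $r\le a\le b$. Fix these sizes and the curve that carries the
larger one; there are $O(L^2)$ choices. Let $P$ and $Q$ be the first
samples of the nodes of size $b$ and of size $a$ on the respective
curves. Both have $O(n)$ points, they are sparse by
Lemma~\ref{lem:sparse}, and a critical block gives a $b$-incident pair.
So by Lemma~\ref{lem:inc2} there are $\Ot(cn/\sqrt r)$ visited blocks.

Now consider a block that is solved by Lemma~\ref{lem:pieces}. Up to an
additive constant, its cost is at most the number of changes of
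membership in $F$ along those of its sides that have size $r$. Consider
such a change between $(i,j)$ and $(i+1,j)$ on a horizontal side;
vertical sides are symmetric. Here $q_j$ is an end sample of a piece of
$\sigma$. Let $K$ be the leaf that contains $[i,i+1]$. Since $F$ is a
surrogate, one of $p_i$ and $p_{i+1}$ is at distance more than $1$ from
$q_j$, and the other is at distance at most $1+5\mu$. Therefore
\[
  \bigl|\,\|p_K-q_j\|-1\,\bigr|\le|K|+5\mu\le6|K|,
\]
and $p_K$ is $|K|$-incident to $q_j$. We charge the change to the pair
$(K,j)$. This pair occurs on the boundary of at most two blocks of
pieces, and each of them charges it at most once.

For each size $b\le r$, apply Lemma~\ref{lem:inc2} with $P$ the first
samples of the leaves of $\pi$ of size $b$, and $Q$ the end samples of
the pieces of $\sigma$. Both have $O(n)$ points, and $Q$ is $r$-sparse.
So there are $\Ot(cn/\sqrt r)$ charges in total. The claim follows, as
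$\sqrt r=\Theta(\eps^{1/4})$.
\end{proof}

Theorem~\ref{thm:general} now yields our main result.

\begin{theorem}\label{thm:plane}
Let $\pi$ and $\sigma$ be $c$-packed polygonal curves in $\R^2$ with
$n$ vertices in total, and let $0<\eps\le1/2$. A
$(1+\eps)$-approximation of $\dF(\pi,\sigma)$ can be computed in
$O\bigl(cn\,\eps^{-1/4}\log^{O(1)}(1/\eps)\bigr)$ time.
\end{theorem}

\begin{observation}\label{obs:tight}
The exponent in Lemma~\ref{lem:bc2} cannot be improved. In the scaled
units, let $\pi$ be a zigzag of $2/r$ edges of length $r/2$, with
slopes alternating between $1$ and $-1$, and let $\sigma$ be its
translate by $(0,1)$. Each curve has a single root, and its nodes of
size $r$ start on a common horizontal line. Two such nodes form a
critical block whenever their horizontal offset is at most $2\sqrt r$.
All blocks that contain this block are critical too, so it is visited.
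This gives $\Omega(r^{-3/2})=\Omega(n/\eps^{1/4})$ visited blocks, with
$c=O(1)$.
\end{observation}

\subsection{Curves in Three Dimensions}

\subsubsection{Counting near-unit distances}

Two unit spheres meet in a circle, which a packed curve may follow. So
we use triples in place of pairs, as in \cite{OO12}.

\begin{lemma}\label{lem:three}
Consider three points in $\R^3$ whose smallest and largest pairwise
distances are $\rho_1>0$ and $\rho_2\le1$. The points that are
$b$-incident to all three are covered by two balls of radius
$O\bigl(\sqrt{b/(\rho_1\rho_2)}\,\bigr)$.
\end{lemma}

\begin{proof}
This is trivial if $\rho_1\rho_2\le104b$, so assume otherwise. Call the
points $u_1,u_2,u_3$, with $\|u_1-u_2\|=\rho_2$, and let $q$ be
incident to all of them. Let $x$ be the foot of the altitude from
$u_3$, and put $h=\|u_3-x\|$. The point $x$ divides the segment
$u_1u_2$ into parts of lengths $s_1\le s_2$, where $s_1\ge\rho_1-h$ and
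$s_2\ge\rho_2/2$. The quantity $\|q-x\|^2+s_1s_2$ is a convex
combination of $\|q-u_1\|^2$ and $\|q-u_2\|^2$. So by
\eqref{eq:square},
\[
  1-13b\le\|q-u_3\|^2\le\|q-x\|^2+4h\le1+13b-s_1s_2+4h .
\]
Since $2s_1s_2\ge\rho_1\rho_2-h$, we get $\rho_1\rho_2\le52b+9h$, and
hence $h\ge\rho_1\rho_2/18$. In particular, $b/h=O(1)$.

Let $q'$ be another point incident to all three. Let $\bar q$ and
$\bar q'$ be the projections of $q$ and $q'$ to the plane of the
triangle, and let $z,z'\ge0$ be their distances from this plane. By
\eqref{eq:square} we have $|\langle q-q',u_k-u_l\rangle|\le26b$ for all
$k$ and $l$. The triangle has width at least $h$ in every direction of
its plane, so $\|\bar q-\bar q'\|\le26b/h$. From
$z^2=\|q-u_1\|^2-\|\bar q-u_1\|^2$, and the same identity for $z'$, we
obtain $(z-z')^2\le|z^2-z'^2|=O(b/h)$. Thus $q'$ is within distance
$O(\sqrt{b/h})$ of $q$ or of its mirror image in the plane.
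\end{proof}

\begin{lemma}\label{lem:inc3}
In $\R^3$, if $a\le b$, then
$\inc_b(P,Q)=O\bigl(c\,(\#P+\#Q)\,a^{-1/3}b^{-1/2}\bigr)$.
\end{lemma}

\begin{proof}
Any triple of points of $P$, with repetitions allowed, can be labeled
$p,p',p''$ so that $pp'$ is a shortest side and $pp''$ is a longest
side. The number of points of $Q$ incident to all three is then
\[
  O\left(\frac ca\sqrt{\frac{b}{\rho(p,p')\,\rho(p,p'')}}\,\right).
\]
For $\|p-p'\|\ge b$ this follows from Lemma~\ref{lem:three} and the
sparseness of $Q$, as the square root is at least $\sqrt b\ge a$.
Otherwise the square root is at least $1$, and \eqref{eq:local}
applies. Summing with \eqref{eq:sums} gives
\[
  \sum_{q\in Q}\deg(q)^3
  =O\Bigl(\#P\cdot\frac{c\sqrt b}{a}\cdot\frac{c^2}{b^2}\Bigr)
  =O\Bigl(\frac{c^3\,\#P}{a\,b^{3/2}}\Bigr).
\]
By H\"older's inequality,
$\inc_b(P,Q)\le(\#Q)^{2/3}\bigl(\sum_q\deg(q)^3\bigr)^{1/3}$, and the
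claim follows.
\end{proof}

\subsubsection{Bounding the boundary complexity}

A bound that is linear in $\#P+\#Q$ pays for the \emph{lighter} node of
every critical block.

\begin{lemma}\label{lem:lighter}
In $\R^3$, the sum of $\min(w(I),w(J))$ over all critical blocks of two
short nodes with $|I|\,|J|>\mu$ is $\Ot(cn/\mu^{5/12})$.
\end{lemma}

\begin{proof}
Fix the sizes $a\le b$ and the curve that carries the larger one. For
$k\ge1$, let $P_k$ and $Q_k$ be the first samples of the nodes of size
$b$ and of size $a$, on the respective curves, whose weight is at least
$k$. These sizes contribute at most $\sum_k\inc_b(P_k,Q_k)$ to the sum.
Now $\sum_k(\#P_k+\#Q_k)$ is at most the number of leaves, which is
$O(nL)$. So by Lemma~\ref{lem:inc3} the contribution is
$O(cnL\,a^{-1/3}b^{-1/2})$. Since $ab>\mu$ and $b>\sqrt\mu$,
\[
  a^{-1/3}b^{-1/2}=(ab)^{-1/3}\,b^{-1/6}
  \le\mu^{-1/3}\mu^{-1/12}=\mu^{-5/12}.
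\]
There are $O(L^2)$ choices of sizes.
\end{proof}

The algorithm pays for the heavier node of a block. The splitting rule
(C) closes this gap.

\begin{lemma}\label{lem:bc3}
For $c$-packed curves in $\R^3$,
$\BC(\eps,\pi,\sigma)=\Ot(cn/\eps^{5/12})$.
\end{lemma}

\begin{proof}
A root block has $|I|\,|J|\ge1$, so each of the $O(cn)$ visited root
blocks costs $1$. Every other visited block is produced by a split.
Consider a block $I\times J$ in which $I$ is split; the other case is
symmetric. Then $w(I)\ge w(J)$, so the blocks produced cost $O(w(I))$.
It remains to sum $w(I)$ over all such splits.

Suppose that $J$ is a root. The node $I$ lies in the tree of a short
root, so by Lemma~\ref{lem:roots} it is paired with $O(c)$ roots. These
splits contribute $O(c\sum_Iw(I))=\Ot(cn)$.

Otherwise, let $J^*$ be the parent of $J$. Earlier in the recursion,
$J^*$ was split in a block $I'\times J^*$, where $I'$ is $I$ or an
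ancestor of $I$. By the splitting rule, $w(J^*)\ge w(I')\ge w(I)$, and
so $w(I)=\min(w(I),w(J^*))$. As $I\times J$ is split, it is critical
and $|I|\,|J|>\mu$. Both properties pass to $I\times J^*$. We charge
the split to this block, which is charged at most once for each child
of $J^*$. Lemma~\ref{lem:lighter} bounds the total charge.
\end{proof}

A second application of Theorem~\ref{thm:general} gives the bound in
space.

\begin{theorem}\label{thm:space}
Let $\pi$ and $\sigma$ be $c$-packed polygonal curves in $\R^3$ with
$n$ vertices in total, and let $0<\eps\le1/2$. A
$(1+\eps)$-approximation of $\dF(\pi,\sigma)$ can be computed in
$O\bigl(cn\,\eps^{-5/12}\log^{O(1)}(1/\eps)\bigr)$ time.
\end{theorem}

\section{Conclusions}
\label{sec:conclusions}

For $c$-packed curves in two and three dimensions, the factor
$1/\sqrt\eps$ in the running time can be reduced by a power of $1/\eps$
at no cost in $c$ or $n$. Earlier analyses use packedness to limit how
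much of a curve lies in a ball. We also use it to limit how much lies,
on average, in a thin shell around a point of the other curve.

\paragraph{Lower bound.}
Our results are consistent with the lower bound of Bringmann
\cite{Bri14} for $d\ge5$. His construction uses two large point sets in
which every point of one is at distance exactly $1$ from every point of
the other. Two orthogonal circles provide such sets already in $\R^4$,
so our counting argument gives nothing there. Dimension four is now the
only case with $d\ge2$ in which it is open whether the exponent $1/2$
is conditionally optimal. We do not claim that $1/4$ or $5/12$ is
optimal for the problem. Observation~\ref{obs:tight} limits only our
algorithm, and we know of no lower bound that rules out a
polylogarithmic dependence on $1/\eps$ in the plane.

\begin{thebibliography}{BDHR26}

\bibitem[AFPY16]{AFPY16}
P.~K. Agarwal, K.~Fox, J.~Pan, and R.~Ying.
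Approximating dynamic time warping and edit distance for a pair of
point sequences.
In \emph{Proc.\ 32nd Sympos.\ Comput.\ Geom.}, 2016.

\bibitem[AG95]{AG95}
H.~Alt and M.~Godau.
Computing the Fr\'echet distance between two polygonal curves.
\emph{Internat.\ J.\ Comput.\ Geom.\ Appl.}, 5:75--91, 1995.

\bibitem[AHK$^+$06]{AHK06}
B.~Aronov, S.~Har-Peled, C.~Knauer, Y.~Wang, and C.~Wenk.
Fr\'echet distance for curves, revisited.
In \emph{Proc.\ 14th European Sympos.\ Algorithms}, 2006.
arXiv:1504.07685.

\bibitem[BDHR26]{BDHR26}
L.~Blank, A.~Driemel, S.~Har-Peled, and M.~Richter.
The quick dog jumps the log.
arXiv:2607.09917, 2026.

\bibitem[BK17]{BK17}
K.~Bringmann and M.~K\"unnemann.
Improved approximation for Fr\'echet distance on $c$-packed curves
matching conditional lower bounds.
\emph{Internat.\ J.\ Comput.\ Geom.\ Appl.}, 27, 2017.
arXiv:1408.1340.

\bibitem[Bri14]{Bri14}
K.~Bringmann.
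Why walking the dog takes time: Fr\'echet distance has no strongly
subquadratic algorithms unless SETH fails.
In \emph{Proc.\ 55th IEEE Sympos.\ Found.\ Comput.\ Sci.}, 2014.
arXiv:1404.1448.

\bibitem[CHHO25]{CHHO25}
J.~Conradi, I.~van der Hoog, T.~van der Horst, and T.~Ophelders.
Computing the Fr\'echet distance when just one curve is $c$-packed: A
simple almost-tight algorithm.
arXiv:2508.10537, 2025.

\bibitem[DHW12]{DHW12}
A.~Driemel, S.~Har-Peled, and C.~Wenk.
Approximating the Fr\'echet distance for realistic curves in near
linear time.
\emph{Discrete Comput.\ Geom.}, 48:94--127, 2012.
arXiv:1003.0460.

\bibitem[HKOS25]{HKOS25}
T.~van der Horst, M.~van Kreveld, T.~Ophelders, and B.~Speckmann.
The geodesic Fr\'echet distance between two curves bounding a simple
polygon.
arXiv:2501.03834, 2025.

\bibitem[HO26]{HO26}
T.~van der Horst and T.~Ophelders.
A strongly-subquadratic $(3+\eps)$-approximation for the Fr\'echet
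distance for paths in metric spaces.
arXiv:2607.08893, 2026.

\bibitem[HWZ26]{HWZ26}
H.~Huang, Z.~Wang, and S.~Zhang.
Constant approximation of Fr\'echet distance in near-linear time.
arXiv:2611.00240, 2026.

\bibitem[KST54]{KST54}
T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an.
On a problem of K.~Zarankiewicz.
\emph{Colloq.\ Math.}, 3:50--57, 1954.

\bibitem[OO12]{OO12}
D.~Oberlin and R.~Oberlin.
Unit distance problems.
arXiv:1209.6537, 2012.

\end{thebibliography}

\end{document}
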